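\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ud}{\underline{\det}\,}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Ribbon cobordisms for alternating links]{Ribbon cobordisms for alternating links with equal normalized determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ribbon cobordism between two 3-manifolds is a rational homology cobordism built from 1-handles and 2-handles. Greene and Owens conjectured that, for double branched covers of alternating links, its existence is decided by an embedding condition on Goeritz lattices. We prove this when the two links have the same normalized determinant, a case they singled out, and also when the ratio of their determinants is less than 16. As applications we obtain criteria for replacing a rational homology cobordism, or up to mutation a knot concordance, by a ribbon one.
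\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Lattices are an effective tool for deciding which 3-manifolds cobound a smooth rational homology cobordism. Lisca \cite{Lisca} found all lens spaces that bound rational homology balls by capping a hypothetical ball with definite 4-manifolds and applying Donaldson's theorem \cite{Donaldson}. The same obstruction is available for the double branched cover $\Sigma(L)$ of any non-split alternating link $L$, because its Goeritz forms are definite. Greene and Jabuka \cite{GJ} sharpened it by means of Heegaard Floer correction terms.

A rational homology cobordism $W$ from $Y_1$ to $Y_2$ is {\em ribbon} if it is obtained from $Y_1\times[0,1]$ by attaching 1-handles and 2-handles \cite{DLVW}. It is {\em quasi-ribbon} if $H^2(W;\Z)\to H^2(Y_1;\Z)$ is onto. Ribbon cobordisms are quasi-ribbon \cite[Lemma 3.1]{DLVW}. Huber \cite{Huber} determined which connected sums of lens spaces are related by a ribbon cobordism.

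Greene and Owens \cite{GO} took up this question for alternating links. Let $\Lambda(L)$ be the positive definite Goeritz lattice of a reduced alternating diagram of $L$, with the conventions of Section \ref{SectionGoeritz}. A {\em stabilization} of a lattice $\Lambda$ is an orthogonal sum $\Lambda\oplus\Z^m$ with $m\ge0$. A sublattice of $\Lambda\oplus\Z^m$ is {\em cubiquitous} if it meets $x+\{0,1\}^m$ for every $x\in\Lambda\oplus\Z^m$. Throughout, $L_1$ and $L_2$ are non-split alternating links.

\begin{theorem}[Greene--Owens, Theorem 4 in \cite{GO}]\label{GOTheorem}
If there is a quasi-ribbon cobordism from $\Sigma(L_1)$ to $\Sigma(L_2)$, then $\Lambda(L_2)$ has a cubiquitous embedding into a stabilization of $\Lambda(L_1)$.
\end{theorem}

\begin{conjecture}[Greene--Owens, Conjecture 6 in \cite{GO}]\label{GOConjecture}
If $\Lambda(L_2)$ has a cubiquitous embedding into a stabilization of $\Lambda(L_1)$, then there is a ribbon cobordism from $\Sigma(L_1)$ to $\Sigma(L_2)$.
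\end{conjecture}

The {\em normalized determinant} of $L$ is
\[
\ud L=\frac{\det L}{4^{\rk\Lambda(L)}}.
\]
Every coset of a cubiquitous sublattice $\Lambda(L_2)\subset\Lambda(L_1)\oplus\Z^m$ meets $\{0,1\}^m$. Its index $n$ therefore satisfies
\begin{equation}\label{Index}
n\le 2^m,\qquad \det L_2=n^2\det L_1,\qquad \ud L_2=\frac{n^2}{4^m}\,\ud L_1 .
\end{equation}
Greene and Owens proposed the extremal case $\ud L_1=\ud L_2$ of Conjecture \ref{GOConjecture} as one that should be within reach. They established it in two situations, in both of which the common value is 1: when $L_1$ is the unknot \cite[Theorem 3]{GO}, and when both links are prime and their double covers bound rational balls \cite[Theorem 7]{GO}.

\subsection{Results and Applications}
We settle the extremal case for all $L_1$ and $L_2$. The answer is phrased in terms of an operation on Goeritz lattices which we call a {\em $k$-extension}; see Definition \ref{Extension}. On diagrams, it removes one crossing from each of two connected summands and joins the resulting tangles by $2k+2$ new crossings.

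\begin{theorem}\label{EqualTheorem}
Suppose that $\ud L_1=\ud L_2$. Then the following are equivalent.
\begin{itemize}
\item[(a)] There is a ribbon cobordism from $\Sigma(L_1)$ to $\Sigma(L_2)$.
\item[(b)] There is a quasi-ribbon cobordism from $\Sigma(L_1)$ to $\Sigma(L_2)$.
\item[(c)] $\Lambda(L_2)$ has a cubiquitous embedding into a stabilization of $\Lambda(L_1)$.
\item[(d)] $\Lambda(L_2)$ is obtained from $\Lambda(L_1)$ by a finite, possibly empty, sequence of $1$-extensions.
\end{itemize}
\end{theorem}

Our method also covers the smallest determinant ratios, with no assumption on $\ud L_1$ and $\ud L_2$.

\begin{theorem}\label{SmallTheorem}
Suppose that $\det L_2<16\det L_1$. Then each of {\rm (a)}, {\rm (b)} and {\rm (c)} is equivalent to the following condition.
\begin{itemize}
\item[(e)] $\Lambda(L_2)$ is isometric to $\Lambda(L_1)$, or is a $k$-extension of a stabilization of $\Lambda(L_1)$ for some $k\in\{1,2\}$.
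\end{itemize}
\end{theorem}

These are special cases of Conjecture \ref{GOConjecture}, and we make no claim about the conjecture in general. The use of Haj\'os's theorem and the operation with $k=1$ both come from \cite{GO}. The main new ingredient is Proposition \ref{Recognition}, which recognizes an extension from one or two short vectors and requires no knowledge of the rest of the lattice.

When $\det L_1$ is square-free, the theorems apply to arbitrary rational homology cobordisms.

\begin{corollary}\label{SquareFree}
Suppose that $\det L_1$ is square-free and that $\Sigma(L_2)$ is rational homology cobordant to $\Sigma(L_1)$. Then $\ud L_2\le\ud L_1$, with equality precisely when {\rm (d)} holds. If equality holds, or if $\det L_2<16\det L_1$, then there is a ribbon cobordism from $\Sigma(L_1)$ to $\Sigma(L_2)$.
\end{corollary}

We call two links {\em mutants} if they differ by a finite sequence of Conway mutations.

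\begin{corollary}\label{KnotCorollary}
Let $K_1$ and $K_2$ be smoothly concordant alternating knots with $\det K_1$ square-free and $\det K_2<25\det K_1$. Then there is a ribbon concordance from a mutant of $K_1$ to a mutant of $K_2$.
\end{corollary}

A {\em ribbon $\chi$-concordance} from $L_1$ to $L_2$ is a surface in $S^3\times[0,1]$, possibly non-orientable, that is built on $L_1$ from equally many births and bands. In the two situations treated in \cite{GO}, condition (a) is equivalent to the existence of such a surface. This equivalence does not survive in the generality of Theorem \ref{EqualTheorem}. Example \ref{PretzelExample} shows that it fails for the knot $7_4$ and the pretzel link $P(2,3,2,3)$.

\subsection{Organization}
Section \ref{SectionBackground} reviews Goeritz lattices and Haj\'os's theorem, defines $k$-extensions, and realizes them by ribbon cobordisms. Section \ref{SectionEmbeddings} analyzes the lattice embeddings and proves the results stated above. Section \ref{SectionConcluding} contains two examples and two questions.

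\section{Background}\label{SectionBackground}

\subsection{Goeritz lattices and planar graphs}\label{SectionGoeritz}
Graphs are finite and may have loops and multiple edges. Orient the edges of a connected graph $G$. The {\em flow lattice} $F(G)\subset\Z^{E(G)}$ consists of the integer weightings of the edges that are conserved at every vertex. It carries the standard inner product, and we call $|y|^2=y\cdot y$ the {\em norm} of $y$. Its vectors of norm 1 are, up to sign, the loops of $G$. For a one-point union we have $F(G_1\vee G_2)=F(G_1)\oplus F(G_2)$.

Color the regions of an alternating diagram black and white as in \cite{GO}. All we use about this convention is that a strand entering a crossing passes over or under according to the side on which the black region lies. The {\em black graph} has a vertex for each black region and an edge for each crossing. A connected plane graph $G$ is the black graph of an alternating diagram $D(G)$. We write $L(G)$ for its link and $\Sigma(G)$ for the double branched cover. The Goeritz form of the black surface \cite{GL} is, up to the overall sign convention, the lattice $F(G)$, and $\det F(G)=\det L(G)$.

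By definition $\Lambda(L)=F(G)$ when $D(G)$ is a reduced diagram of $L$. Such a graph has no loops, so $\Lambda(L)$ has no vectors of norm 1.

\begin{theorem}[Greene \cite{Greene}]\label{Mutation}
Let $G$ and $G'$ be connected plane graphs whose flow lattices have isometric stabilizations. Then $L(G)$ and $L(G')$ are mutants, and $\Sigma(G)\cong\Sigma(G')$ as oriented manifolds.
\end{theorem}

This is proved in \cite{Greene} for reduced diagrams with isometric lattices; see also \cite{SuWagner}. The version above follows by removing nugatory crossings. Doing so preserves the link, and it affects the flow lattice only by discarding the summand spanned by the vectors of norm 1. In particular $\Sigma(G)$ does not depend on the embedding of $G$ in the plane, and $\Sigma(G_1\vee G_2)\cong\Sigma(G_1)\#\Sigma(G_2)$.

\subsection{Cube tilings}
We write $e_1,\dots,e_m$ for the standard basis of $\Z^m$. Haj\'os proved that in a lattice tiling of Euclidean space by cubes, some two cubes share an entire facet. We need the following form of this result.

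\begin{theorem}[Haj\'os \cite{Hajos}]\label{HajosTheorem}
Let $m\ge1$, and let $\Lambda\subset\Z^m$ be a sublattice each of whose cosets meets $\{0,1\}^m$ exactly once. Then $2e_i\in\Lambda$ for some $i$.
\end{theorem}

Indeed, the hypothesis says that the cubes $\lambda+[0,2)^m$ with $\lambda\in\Lambda$ tile $\mathbb R^m$.

\subsection{Extensions}
Let $G_1$ and $G_2$ be connected planar graphs. Choose an edge $g_1$ of $G_1$ running from $a$ to $b$, and an edge $g_2$ of $G_2$ running from $c$ to $d$. Either edge may be a loop or a bridge. For $k\ge1$, form the graph $G_1\circ_kG_2$ from the disjoint union of $G_1$ and $G_2$ by deleting $g_1$ and $g_2$ and adding
\begin{itemize}
\item an edge from $a$ to $c$,
\item a path of length $k$ from $c$ to $b$,
\item an edge from $b$ to $d$, and
\item $k$ parallel edges $f_1,\dots,f_k$ from $d$ to $a$.
\end{itemize}
For $k=1$ this is the black graph of the composition of diagrams defined in \cite{GO}.

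Take flows $y_1\in F(G_1)$ and $y_2\in F(G_2)$, and integers $x_1,\dots,x_k$. Put
\[
s=y_1(g_1),\qquad t=y_2(g_2),\qquad x=x_1+\dots+x_k.
\]
Keep the values of $y_1$ and $y_2$ on the old edges, and give the four kinds of new edges the values
\begin{equation}\label{Values}
x+s,\qquad x+s+t,\qquad x+t,\qquad x_j
\end{equation}
respectively. The result is a flow $y$ on $G_1\circ_kG_2$. Every flow arises in this way exactly once. Namely, its values on the $f_j$, on the edge from $a$ to $c$, and on the path determine the $x_j$, $s$ and $t$. The value $x+t$ is then forced, because the net flow out of the vertex set of $G_1$ is zero. The identity
\[
\sum_{j=1}^kx_j^2+(x+s)^2+k(x+s+t)^2+(x+t)^2=s^2+t^2+\sum_{j=1}^k(x_j+x+s+t)^2
\]
shows that
\begin{equation}\label{Norm}
|y|^2=|y_1|^2+|y_2|^2+\sum_{j=1}^k(x_j+x+s+t)^2.
\end{equation}
Hence $F(G_1\circ_kG_2)$ embeds in $F(G_1)\oplus F(G_2)\oplus\Z^k$. The index is $k+1$, the determinant of the map $(x_j)\mapsto(x_j+x)$.

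\begin{definition}\label{Extension}
A lattice $\Lambda$ is a {\em $k$-extension} of a lattice $\Lambda'$ if there are connected planar graphs $G_1,G_2,G_3$, and edges $g_1,g_2$ as above, such that
\[
\Lambda'\cong F(G_1)\oplus F(G_2)\oplus F(G_3)\quad\text{and}\quad\Lambda\cong F(G_1\circ_kG_2)\oplus F(G_3).
\]
The graph $G_3$ may be a single vertex.
\end{definition}

A $k$-extension raises the rank by $k$ and multiplies the determinant by $(k+1)^2$. In particular, a $1$-extension preserves the quantity $\det\Lambda/4^{\rk\Lambda}$.

\subsection{Band moves}
We next realize extensions geometrically. For $k=1$ the following proposition appears in the proof of \cite[Theorem 3]{GO}. Our argument finds a tangle joined to its mirror image and cancels the two in the manner of Fox and Milnor \cite{FoxMilnor}. A cancellation of this kind was used for Montesinos knots by Lecuona \cite{Lecuona}.

\begin{proposition}\label{BandMoves}
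Let $G_1$ and $G_2$ be connected plane graphs with chosen edges $g_1$ and $g_2$. There is a ribbon $\chi$-concordance from a connected sum of $L(G_1)$ and $L(G_2)$ to a link that has an alternating diagram with black graph $G_1\circ_kG_2$.
\end{proposition}

\begin{proof}
Write $S^3=B_1\cup(S^2\times[1,2])\cup B_2$ with $B_1$ and $B_2$ balls. Let the projection sphere meet the middle piece in the annulus $E\times[1,2]$, where $E$ is the equator, with angular coordinate $\theta$. Let $\rho$ be the reflection $\theta\mapsto-\theta$ of $S^2\times[1,2]$. It preserves each side of the projection sphere.

Let $T_i$ be the tangle left over when the crossing $g_i$ is removed from $D(G_i)$. Place $T_i$ in $B_i$ with its ends at $\theta=0,\pi/2,\pi,3\pi/2$. Arrange that the black regions $a,c,b,d$ meet the annulus along the sectors
\[
(-\pi/2,0),\qquad(0,\pi/2),\qquad(\pi/2,\pi),\qquad(\pi,3\pi/2)
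\]
respectively. In the annulus, draw the circle $E\times\{3/2\}$ and the four radial arcs joining the ends of $T_1$ to those of $T_2$. The coloring extends over the annulus, where $\rho$ exchanges black and white.

Replace the double point at $\theta=\pi/2$ by a row of $k$ double points that leads from $c$ to $b$ through $k-1$ black bigons. Replace the one at $\theta=3\pi/2$ by the image of this row under $\rho$. The second row has white bigons, so each of its double points joins $d$ to $a$. Now make every double point a crossing according to the coloring convention. This gives an alternating diagram $D$ with black graph $G_1\circ_kG_2$.

The reflection $\rho$ exchanges left with right and black with white. It therefore respects the convention, and the part of the link in $S^2\times[1,2]$ can be taken to be $\rho$-invariant. Rotation by $\pi$ matches the colorings near the crossings at $\theta=0$ and $\theta=\pi$, so the radial strands there both pass over or both pass under. Assume that they pass over; in the other case, exchange the two hemispheres in what follows.

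Let $\beta\subset S^2$ be the upper semicircle joining $\theta=0$ to $\theta=\pi$, and let $\alpha$ be the lower semicircle joining $\theta=\pi/2$ to $\theta=3\pi/2$. Let $\Delta\subset S^2$ be the complement of a thin, open, $\rho$-invariant neighborhood of $\beta$. Apart from the radial strands at $\theta=0,\pi$, the part of the link in $S^2\times[1,2]$ lies in the ball $U=\Delta\times[1,2]$. This tangle is $\rho$-invariant and meets the fixed disk of $\rho|_U$ transversely in two points. We may thus identify $U$ with $D^2\times[-1,1]$ so that the tangle becomes $\overline R\cup R$, where $R\subset D^2\times[0,1]$ has two endpoints on each end disk and $\overline R$ is its mirror image. We choose the identification so that the trivial 2-braid corresponds to the arcs $\alpha\times\{1\}$ and $\alpha\times\{2\}$, pushed into $U$.

Cut $R$ into elementary slices. Starting from the trivial braid, build $\overline R\cup R$ by inserting the slices one at a time at the middle level, each together with its mirror image. A braid slice is inserted by an isotopy. A slice that raises the number of points at the middle level by two is inserted by a birth, and one that lowers it by two is inserted by a band. That number is 2 at the start and at the end, so we use equally many births and bands.

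It remains to identify the link with the trivial braid in $U$. The sphere $S^2\times\{3/2\}$ meets it in two points. It is therefore a connected sum of the two links obtained by closing $T_1$ and $T_2$ with the arcs $\alpha$ and $\beta$. Each closure adds one crossing, which joins the two black regions at the boundary of the tangle. The strand that leaves $T_i$ at $\theta=0$ passes over at this crossing, just as it does at its next crossing in $D$. So the new crossing obeys the convention, and the two closures are $D(G_1)$ and $D(G_2)$.
\end{proof}

\begin{corollary}\label{Realization}
Let $G$ and $G'$ be connected planar graphs. If $F(G)$ is a $k$-extension of a stabilization of $F(G')$, then there is a ribbon cobordism from $\Sigma(G')$ to $\Sigma(G)$.
\end{corollary}

\begin{proof}
Take $G_1,G_2,G_3$ as in Definition \ref{Extension}. Let $W$ be the double cover of $S^3\times[0,1]$ branched along the surface from Proposition \ref{BandMoves}. It is built on the rational homology sphere $Y=\Sigma(G_1)\#\Sigma(G_2)$, with a 1-handle for each birth and a 2-handle for each band.

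Turned upside down, $W$ has only 2-handles and 3-handles. Hence the finite group $H_1(\Sigma(G_1\circ_kG_2))$ surjects onto $H_1(W)$, and $H_1(W,Y;\mathbb Q)=0$. There are as many 2-handles as 1-handles, so $H_*(W,Y;\mathbb Q)=0$. Thus $W$ is a ribbon cobordism. Sum it with $\Sigma(G_3)\times[0,1]$ along a vertical arc that misses the handles, and identify the two ends using Theorem \ref{Mutation}.
\end{proof}

\section{Analysis of the embeddings}\label{SectionEmbeddings}

\subsection{Recognizing an extension}
In the next proposition $M$ is an arbitrary positive definite integral lattice, and $P\colon M\oplus\Z^k\to M$ is the orthogonal projection.

\begin{proposition}\label{Recognition}
Let $k\in\{1,2\}$, and let $G$ be a connected planar graph without loops. Suppose that $F(G)$ is embedded in $M\oplus\Z^k$ so that it contains $(k+1)e_1$ and, if $k=2$, also $e_1-e_2$. Then $F(G)$ is a $k$-extension of $P(F(G))$.
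\end{proposition}

\begin{proof}
We first find parallel edges $f_1,\dots,f_k$ from a vertex $u$ to a vertex $v$, and a sum $h$ of $k+2$ other distinct oriented edges, with the following properties.
\begin{itemize}
\item[(i)] Each $f_j+h$ is a flow, and these flows span the same real subspace as $e_1,\dots,e_k$.
\item[(ii)] In $\Z^{E(G)}$ we have $(k+1)e_1\equiv h-(f_1+\dots+f_k)\pmod{k+1}$.
\end{itemize}

Suppose that $k=1$. The flow $2e_1$ has norm 4. It is not supported on a single edge, because $G$ has no loops. After reorienting edges it is thus a sum of four distinct edges. Call one of them $f_1$ and the sum of the others $h$. Then (i) and (ii) hold.

Suppose that $k=2$. The flow $r=e_1-e_2$ has norm 2, so $r=f_1-f_2$ for two parallel edges with the same direction. The flow $w=3e_1-r=2e_1+e_2$ has norm 5 and satisfies $w\cdot r=1$. Hence $(w(f_1),w(f_2))$ is one of
\[
(2,1),\qquad(-1,-2),\qquad(1,0),\qquad(0,-1).
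\]
In the first two cases $w$ would vanish on all other edges and would not be a flow. The fourth case becomes the third when we reverse both edges and exchange their names, which preserves the formula $r=f_1-f_2$. So we may write $w=f_1+h$, where $h$ has norm 4 and vanishes on $f_1$ and $f_2$. Since $h$ carries one unit from $v$ to $u$, it is not twice an edge. After reorienting, it is a sum of four distinct edges. Now $f_2+h=w-r=e_1+2e_2$ and $3e_1=2f_1-f_2+h$, which give (i) and (ii).

For either value of $k$, the pairing of $(k+1)e_1$ with every flow is divisible by $k+1$. By (ii), the weighting $h-\sum_jf_j$ sums to zero modulo $k+1$ around every closed walk. There is therefore a function
\[
\kappa\colon V(G)\to\Z/(k+1),\qquad\kappa(v)=0,
\]
that increases by 1 along each edge of $h$, decreases by 1 along each $f_j$, and is constant along all other edges. In particular $\kappa(u)=1$. Let $N_i$ be the subgraph induced on $\kappa^{-1}(i)$, for $0\le i\le k$. The edges that lie in none of the $N_i$ are exactly the $f_j$ and the edges of $h$. Since $G$ is connected, each component of each $N_i$ contains an endpoint of one of these edges. Let $G_3=N_2$ if $k=2$, and let $G_3$ be a single vertex if $k=1$.

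The edges of $h$ split into an embedded directed path from $v$ to $u$ and some directed cycles. Following $\kappa$ along them, we see that modulo $k+1$ the path has length 1 and each cycle has length 0. There are $k+2$ edges in all, which leaves two cases.

\vskip2mm
{\bf Case of a path of length $k+2$.} Let its vertices be $v=p_0,p_1,\dots,p_{k+2}=u$. Those in $N_0$ are $p_0$ and $p_{k+1}$, and those in $N_1$ are $p_1$ and $p_{k+2}$. If $k=2$, the only one in $N_2$ is $p_2$.

Let $G_1$ be $N_0$ with an added edge $g_1$ from $p_0$ to $p_{k+1}$. Let $G_2$ be $N_1$ with an added edge $g_2$ from $p_1$ to $p_{k+2}$. The graphs $G_1,G_2,G_3$ are connected. They are planar because they are minors of $G$, the added edges coming from subpaths of $h$. The graph $G$ is exactly $G_1\circ_kG_2$ with $G_3$ attached at one vertex. So its flows are parametrized by the tuples $(y_1,y_2,y_3,x_1,\dots,x_k)$ with $y_i\in F(G_i)$ and $x_j\in\Z$. By \eqref{Norm}, the norm is
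\begin{equation}\label{FullNorm}
|y|^2=|y_1|^2+|y_2|^2+|y_3|^2+\sum_{j=1}^k(x_j+x+s+t)^2.
\end{equation}

\vskip2mm
{\bf Case of an edge and a cycle of length $k+1$.} Let $h_0$ be the edge from $v$ to $u$. Let $q_0,\dots,q_k$ be the vertices of the cycle, with $q_i\in N_i$, and let $h_1$ be its edge from $q_0$ to $q_1$. We allow $q_0=v$ and $q_1=u$.

The subgraph $N_0\cup N_1\cup h_0\cup h_1$ is connected. Indeed, a walk in $G$ between two of its vertices can use $h_0$ in place of any $f_j$, and $h_1$ in place of the rest of the cycle. Let $G_1$ be obtained from this subgraph by contracting $h_0$, and let $g_1$ be $h_1$ reversed. Let $G_2$ consist of a single loop $g_2$. Again $G_1,G_2,G_3$ are connected and planar.

Given $y\in F(G)$, put $x_j=y(f_j)$ and $x=\sum_jx_j$, and define $s$ by $y(h_0)=x+s$. The $k$ edges of the cycle other than $h_1$ carry a common value; for $k=2$ this holds because the net flow into $N_2$ is zero. Write this value as $x+s+t$. The net flow into $N_1$ is zero, so $y(h_1)=x+t$.

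It follows that $s$ units enter $N_0$ at $q_0$ and leave it at $v$, while $s$ units enter $N_1$ at $u$ and leave it at $q_1$. So the restriction of $y$ to $N_0\cup N_1$, together with the value $s$ on $g_1$, is a flow $y_1$ on $G_1$. Let $y_2$ have the value $t$ on $g_2$, and let $y_3$ be the restriction of $y$ to $G_3$.

Conversely, $N_0$ and $N_1$ meet in $G_1$ only at the vertex $u=v$. Any flow on $G_1$ therefore restricts to them in the way just described, and every tuple $(y_1,y_2,y_3,x_1,\dots,x_k)$ comes from a unique flow on $G$. The values on the edges outside the $N_i$ are those listed in \eqref{Values}, with the same multiplicities. Hence \eqref{FullNorm} holds in this case too.

\vskip2mm
In both cases, comparing \eqref{FullNorm} with \eqref{Norm} gives
\[
F(G)\cong F(G_1\circ_kG_2)\oplus F(G_3).
\]
Formula \eqref{FullNorm} also embeds $F(G)$ in $F(G_1)\oplus F(G_2)\oplus F(G_3)\oplus\Z^k$. The flows with $y_1=y_2=y_3=0$ are the integer combinations of the $f_j+h$, and over $\mathbb R$ their images span the last summand. By (i), $P$ is the orthogonal projection away from these flows. Therefore
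\[
|P(y)|^2=|y_1|^2+|y_2|^2+|y_3|^2.
\]
The $y_i$ are arbitrary, so $P(F(G))\cong F(G_1)\oplus F(G_2)\oplus F(G_3)$.
\end{proof}

\subsection{Links with $\ud L_1=\ud L_2$}
From here on we write $\Lambda_1=\Lambda(L_1)$. As $\Lambda_1$ has no vectors of norm 1, the only such vectors in $\Lambda_1\oplus\Z^m$ are the $\pm e_i$.

\begin{lemma}\label{Induction}
Let $G$ be a connected planar graph, and suppose that $F(G)\subset\Lambda_1\oplus\Z^m$ is cubiquitous of index $2^m$. Then $F(G)$ is obtained from $\Lambda_1$ by $m$ successive $1$-extensions.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ we have $F(G)=\Lambda_1$, so let $m\ge1$.

The set $\{0,1\}^m$ meets each of the $2^m$ cosets of $F(G)$, and hence meets each exactly once. In particular no $e_i$ lies in $F(G)$. So $F(G)$ has no vector of norm 1, and $G$ has no loops. Moreover $F(G)\cap\Z^m$ satisfies the hypothesis of Theorem \ref{HajosTheorem}. After renumbering, $2e_1\in F(G)$.

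Apply Proposition \ref{Recognition} with $k=1$ and with $M=\Lambda_1\oplus\Z^{m-1}$ the orthogonal complement of $e_1$. It shows that $F(G)$ is a $1$-extension of $P(F(G))$, and that the latter is the flow lattice of the connected planar graph $G_1\vee G_2\vee G_3$.

For $z\in M$, the map $P$ takes $z+\{0,1\}^m$ to $z+\{0,1\}^{m-1}$. So $P(F(G))$ is cubiquitous in $M$. Its index is that of $F(G)+\Z e_1$ in $\Lambda_1\oplus\Z^m$. This equals $2^{m-1}$, because $e_1$ has order 2 modulo $F(G)$. The inductive hypothesis now applies to $P(F(G))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EqualTheorem}]
We noted in the introduction that (a) implies (b), and Theorem \ref{GOTheorem} says that (b) implies (c). If (c) holds, then \eqref{Index} and the equality $\ud L_1=\ud L_2$ show that the index is $2^m$. Lemma \ref{Induction} then gives (d). If (d) holds, then every lattice in the sequence is the flow lattice of a connected planar graph. Stacking the cobordisms from Corollary \ref{Realization} gives (a). For the empty sequence we use Theorem \ref{Mutation} instead.
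\end{proof}

\subsection{Links with $\det L_2<16\det L_1$}

\begin{proof}[Proof of Theorem \ref{SmallTheorem}]
As before, (a) implies (b) and (b) implies (c). Theorem \ref{Mutation} and Corollary \ref{Realization} show that (e) implies (a).

Assume (c). Write $\Lambda(L_2)=F(G)\subset\Lambda_1\oplus\Z^m$, where $G$ has no loops. By \eqref{Index} the index $n$ is 1, 2 or 3. No $e_i$ lies in $F(G)$, so if $n=1$ then $m=0$ and $\Lambda(L_2)=\Lambda_1$.

Otherwise put $k=n-1$. The inequality $n\le2^m$ gives $m\ge k$. The quotient of $\Lambda_1\oplus\Z^m$ by $F(G)$ has prime order $k+1$, so it is generated by $e_1$ and we have $(k+1)e_1\in F(G)$. If $k=2$, then $e_2\equiv\pm e_1$ modulo $F(G)$. After changing the sign of $e_2$ if necessary, $e_1-e_2\in F(G)$.

Apply Proposition \ref{Recognition} with $M=\Lambda_1\oplus\Z^{m-k}$. Since $e_1$ generates the quotient, $P(F(G))=M$. Thus $\Lambda(L_2)$ is a $k$-extension of a stabilization of $\Lambda_1$.
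\end{proof}

\subsection{Links with square-free determinant}

\begin{proof}[Proof of Corollary \ref{SquareFree}]
Let $W$ be a rational homology cobordism from $Y=\Sigma(L_1)$ to $\Sigma(L_2)$. The linking form of $Y$ vanishes on the kernel of $H_1(Y)\to H_1(W)$; see \cite{CassonGordon}. Each nontrivial primary summand of $H_1(Y)$ has prime order, and the linking form is nonsingular on it. So the kernel is trivial. Applying $\operatorname{Ext}(\,\cdot\,,\Z)$ shows that $H^2(W;\Z)\to H^2(Y;\Z)$ is onto, that is, $W$ is quasi-ribbon.

Theorem \ref{GOTheorem} and \eqref{Index} now give $\ud L_2\le\ud L_1$. Condition (d) forces equality, because $1$-extensions preserve the normalized determinant. The remaining claims follow from Theorems \ref{EqualTheorem} and \ref{SmallTheorem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KnotCorollary}]
The double branched cover of a concordance is a rational homology cobordism, and by the previous proof it is quasi-ribbon. So $\det K_2=n^2\det K_1$ by \eqref{Index}. Here $n$ is odd and less than 5. Hence $n\le3$, and condition (e) of Theorem \ref{SmallTheorem} holds.

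If $\Lambda(K_2)\cong\Lambda(K_1)$, then the two knots are mutants and a product concordance will do. Otherwise take $G_1,G_2,G_3$ as in Definition \ref{Extension}. The flow lattices of these graphs and of $G_1\circ_kG_2$ have odd determinant, so the corresponding links are knots.

The surface from Proposition \ref{BandMoves} has no local maxima, so each of its components meets the upper knot. It is therefore connected. It has two boundary circles and Euler characteristic zero, so it is an annulus. Sum it with $L(G_3)\times[0,1]$. By Theorem \ref{Mutation}, the ends of the resulting ribbon concordance are mutants of $K_1$ and $K_2$.
\end{proof}

\section{Concluding remarks}\label{SectionConcluding}

Small extensions recover familiar concordances.

\begin{example}
Let $G_1$ be a triangle and $G_2$ a single edge with distinct endpoints. Then $G_1\circ_2G_2$ is a Tait graph of the knot $8_{10}$, whose determinant is $27=9\cdot3$. Proposition \ref{BandMoves} gives the classical concordance between a trefoil and $8_{10}$ \cite{Conway}.
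\end{example}

The next example shows why Theorem \ref{EqualTheorem} has to be stated for double covers.

\begin{example}\label{PretzelExample}
Let $\Theta(n_1,\dots,n_r)$ be the plane graph made of paths of lengths $n_1,\dots,n_r$, in this order, between two vertices. Its link is a pretzel link $P(n_1,\dots,n_r)$. Take
\[
L_1=P(1,3,3)=7_4\quad\text{and}\quad L_2=P(2,3,2,3).
\]
Then $\ud L_1=15/16$ and $\ud L_2=60/64$ are equal. As an abstract graph, $\Theta(2,3,2,3)$ is $\Theta(1,3,3)\circ_1G_2$, where $g_1$ is the path of length one and $G_2$ is a single edge with distinct endpoints. So there is a ribbon cobordism from $\Sigma(L_1)$ to $\Sigma(L_2)$.

Suppose that $S$ were a ribbon $\chi$-concordance from $L_1$ to $L_2$. The link $L_2$ consists of two trefoils, and each component of $S$ meets $L_2$. A connected surface with three boundary circles has negative Euler characteristic, so $S$ has exactly two components. One of them, $S'$, is bounded by a trefoil. The other, $S''$, is bounded by $7_4$ and a trefoil. The trefoil is not slice, so $\chi(S')\le0$. Also $\chi(S'')\le0$, and the two numbers add up to zero. Thus $S''$ is an annulus, and $7_4$ is concordant to a trefoil. This is impossible, because the product $15\cdot3$ of their determinants is not a square.
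\end{example}

In this example a single mutation, from $P(2,3,2,3)$ to $P(2,2,3,3)$, removes the obstruction. For a longer sequence of extensions, our construction may call for mutations at every stage.

\begin{question}
Suppose that $L_1$ and $L_2$ satisfy the equivalent conditions of Theorem \ref{EqualTheorem}. When is there a ribbon $\chi$-concordance from a mutant of $L_1$ to a mutant of $L_2$?
\end{question}

Theorem \ref{SmallTheorem} accounts for all cubiquitous embeddings of index 2 or 3 by one operation each, regardless of the size of $L_1$.

\begin{question}
For each fixed $n$, do finitely many operations on planar graphs account for all cubiquitous embeddings of index $n$ of one Goeritz lattice into a stabilization of another?
\end{question}

\end{document}
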